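\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\allowdisplaybreaks

\begin{document}

\title{The Sobolev exponent and boundedness in a reaction-diffusion system with density-suppressed motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
We study the Neumann problem for
$$u_t=\Delta(\gamma(v)u)+\alpha uF(w),\qquad v_t=D\Delta v+u-v,\qquad w_t=\Delta w-uF(w)$$
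in a smooth bounded domain of $\R^n$, $n\geq3$, when $\gamma(v)$ behaves like $v^{-k}$ at infinity. Solutions are known to be bounded for $k<\frac{n}{n-2}$, and this exponent has been conjectured to be critical. We disprove the conjecture. Under a mild condition on $F$, all solutions are bounded for $k<k_n$, where $k_n$ is explicit and lies within $\frac{1}{2(n-2)^2}$ of the Sobolev exponent $\frac{n+2}{n-2}$. Radial solutions are bounded for all $k<\frac{n+2}{n-2}$. For every $k>\frac{n+2}{n-2}$, every domain and every mass, we construct a solution which collapses to a Dirac mass in infinite time, and we find its rate. In particular, the threshold for radial solutions is exactly $\frac{n+2}{n-2}$.
\vspace{0.2cm}

{\noindent\bf Keywords}: Density-suppressed motility, Boundedness, Infinite-time blow-up, Critical exponent.
\vspace{0.2cm}

{\noindent\bf 2020 Mathematics Subject Classification}: 35B33, 35B44, 35B45, 35K51, 35Q92.

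\section{Introduction and main results}

Bacteria which slow down in response to a chemical that they secrete can organize themselves into stripes. The model proposed for this phenomenon in \cite{Liu} has the form
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\alpha uF(w),&x\in\Omega,\ t>0,\\
v_t=D\Delta v+u-v,&x\in\Omega,\ t>0,\\
w_t=\Delta w-uF(w),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $u$, $v$ and $w$ are the densities of cells, signal and nutrient, $\alpha,D>0$, and $\Omega\subset\R^n$ is a smooth bounded domain. The intake rate in \cite{Liu} is $F(w)=w^2/(w^2+\mathrm{const})$. We always assume that
\begin{gather}
\gamma\in C^3((0,\infty)),\quad\gamma>0,\quad\gamma'\leq0,\quad\lim_{v\to\infty}\gamma(v)=0,\label{hg}\\
F\in C^1([0,\infty)),\quad F(0)=0,\quad F>0\ \text{ on }(0,\infty),\label{hF}\\
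u_0\in C^0(\overline\Omega),\quad v_0,w_0\in W^{1,\infty}(\Omega),\quad u_0,w_0\geq0,\quad u_0\not\equiv0,\quad v_0>0\ \text{ in }\overline\Omega,\label{hd}
\end{gather}
and we call a global solution \emph{bounded} if
$$\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}+\|w(\cdot,t)\|_{W^{1,\infty}}\big)<\infty.$$
For $w_0\equiv0$, problem \eqref{sys} reduces to the two-component Keller--Segel system with local sensing. The diffusion of $u$ degenerates where $v$ is large, and the question is how fast $\gamma$ may decay without producing unbounded solutions. What is known depends on the dimension.

{\bf Case of $n\leq2$}. Motilities with a positive lower bound were treated in \cite{TW,JSW}. Building on the comparison method of Fujie and Jiang \cite{FJ1,FJ2}, Lyu and Wang \cite{LW} obtained global solutions of \eqref{sys} for vanishing motilities, and proved that they are bounded if
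\begin{equation}\label{one}
\liminf_{v\to\infty}v^k\gamma(v)>0
\end{equation}
for some $k>0$. Jiang, Lauren\c{c}ot and Zhang \cite{JLZ} extended this to all subexponential decay rates. Exponential decay leads to a critical mass when $n=2$ \cite{FJ2}.

{\bf Case of $n\geq3$}. Solutions are still global \cite{FS1,JLZ}, and unbounded ones exist for $\gamma(v)=e^{-v}$ \cite{FS1}. For $\gamma(v)\sim v^{-k}$, the best boundedness results known to us require
$$k<\frac{n}{n-2}.$$
They are due to Jiang and Lauren\c{c}ot \cite{JL} for the parabolic-elliptic system, to Fujie and Senba \cite{FS2} for the two-component system, and to Jiang, Lauren\c{c}ot and Zhang \cite{JLZ} for \eqref{sys}. In \cite{FS2} the exponent $\frac n{n-2}$ is conjectured to separate boundedness from unboundedness, and in \cite{JLZ} its optimality is singled out as the main open question. For large $k$, Wang and Winkler \cite{WW} found large densities in a singular limit of the system. We know of no earlier example of an unbounded solution with an algebraically decaying motility.

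In this paper we show that the relevant exponent is not $\frac n{n-2}$ but the Sobolev exponent. Put
$$k_S=\frac{n+2}{n-2},\qquad k_n=1+\frac{8}{n-4+\sqrt{(n+1)(n-\frac12)}}.$$
The square root lies between $n$ and $n+\frac14$, so that
$$\frac{n+1}{n-2}<k_S-\frac1{2(n-2)^2}<k_n<k_S.$$
For $n=3,4,5$ the triple $(\frac n{n-2},k_n,k_S)$ is approximately $(3,\,4.70,\,5)$, $(2,\,2.91,\,3)$ and $(1.67,\,2.29,\,2.33)$. We consider motilities with
\begin{equation}\label{pow}
\lim_{v\to\infty}v^k\gamma(v)=\kappa\in(0,\infty),
\end{equation}
and intake rates such that, for some $\sigma\geq1$,
\begin{equation}\label{Fs}
0<\liminf_{w\to0}w^{-\sigma}F(w)\leq\limsup_{w\to0}w^{-\sigma}F(w)<\infty.
\end{equation}
Condition \eqref{Fs} holds for the model in \cite{Liu} and whenever $F'(0)>0$. It is irrelevant if $w_0\equiv0$.

\begin{theorem}\label{th1}
Let $n\geq3$ and assume \eqref{hg}--\eqref{hd}, \eqref{pow} and \eqref{Fs}. Then the global classical solution of \eqref{sys} is bounded in each of the following cases:
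\begin{itemize}
\item[\rm(i)] $0<k<k_n$;
\item[\rm(ii)] $0<k<k_S$, $\Omega$ is a ball and the initial data are radially symmetric.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Let $n\geq3$ and $k>k_S$. Assume \eqref{hg}, \eqref{hF} and $v^k\gamma(v)=\kappa+O(v^{-\delta})$ as $v\to\infty$, with $\kappa,\delta>0$. Then for every $m>0$ and $x_0\in\Omega$ there are smooth positive $u_0,v_0$ with $\io u_0=m$ such that the solution of \eqref{sys} with $w_0\equiv0$ satisfies $u(\cdot,t)\rightharpoonup m\delta_{x_0}$ as $t\to\infty$. Moreover, there are $c,C>0$ with
$$c\,t^{\frac{n-2}{k(n-2)-2}}\leq\|v(\cdot,t)\|_{L^\infty}\leq C\,t^{\frac{n-2}{k(n-2)-2}},\qquad\|u(\cdot,t)\|_{L^\infty}\geq c\,t^{\frac{n}{k(n-2)-2}}\qquad\text{for }t\geq1.$$
If $\Omega$ is a ball centered at $x_0$, the solution can be chosen radially symmetric.
\end{theorem}

Thus $k_S$ is the exact threshold for radial solutions. We expect the same without symmetry, but we do not prove it. The range $k_n\leq k<k_S$ for nonradial solutions and the endpoint $k=k_S$ remain open.

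Our approach also extends the boundedness theorem of \cite{LW} to $n\geq3$ under its own one-sided hypothesis.

\begin{theorem}\label{th3}
Let $n\geq3$ and assume \eqref{hg}--\eqref{hd}. If \eqref{one} holds for some $k<\frac n{n-2}$, then the solution of \eqref{sys} is bounded.
\end{theorem}

This removes from \cite[Theorem 1.4]{JLZ} the upper bound $\gamma(v)\leq Cv^{-l}$ with $k-l<\frac2{n-2}$, as well as the technical condition accompanying it.

Let us describe the ideas. The Neumann potential $z$ of $u$ is close to $v$, and where it is large it nearly solves $z_t=z^{-k}\Delta z+\lambda(t)$. The source does not depend on $x$, so functionals of $\nabla z$ do not see it. We show that $\int|\nabla z|^3$ is dissipated for $k<k_n$, and that in the radial case $\int|\nabla z|^3/|x|$ is dissipated for $k<k_S$. Where $z$ is not large, the diffusion coefficient is only known to be bounded above and below. We therefore deform the cubic integrand slowly into a quadratic one, for which this is enough. For $k>k_S$ the limit equation has a shrinking self-similar solution of finite mass, and we construct a solution of \eqref{sys} which follows it.

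The use of a potential of $u$ and the comparison argument in Lemma \ref{lmz} come from \cite{FJ1,FJ2,FS2,JLZ}, and $H^{-1}$ estimates were used for this system in \cite{TW}. The integrations by parts in Lemma \ref{lmT} are of the kind used by Gidas and Spruck \cite{GS} and systematized by J\"ungel and Matthes \cite{JM}. Controlling finitely many unstable modes by a topological argument is a classical device in blow-up constructions, see \cite{MZ}.

Section \ref{sec2} collects known facts, and Section \ref{sec3} contains the a priori estimates. Theorems \ref{th1} and \ref{th3} are proved in Section \ref{sec4}, and Theorem \ref{th2} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

From now on $n\geq3$. The letters $c,C$ denote positive constants independent of time, $f\asymp g$ means $cg\leq f\leq Cg$, and $\bar f$ is the mean of $f$ over $\Omega$.

\begin{lemma}\label{lmex}
Assume \eqref{hg}--\eqref{hd}. Then \eqref{sys} has a unique global non-negative classical solution, and
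$$\io u\asymp1,\qquad w\leq\|w_0\|_{L^\infty},\qquad v\geq v_*$$
for some constant $v_*>0$. If $\sup_{\Omega\times(0,\infty)}v<\infty$, then the solution is bounded.
\end{lemma}

\begin{proof}
Local existence and the three estimates are in \cite[Lemmas 2.1 and 3.1--3.3]{LW}. Restarting at a positive time, we obtain global existence from \cite[Theorem 1.1]{JLZ}. By \cite[Theorem 1.4]{JLZ}, all solutions are bounded if $\gamma$ satisfies \eqref{hg} and $s\gamma(s)$ is constant for large $s$. If $v$ is bounded, this can be arranged by changing $\gamma$ above $\sup v$, which does not affect the solution.
\end{proof}

After dilating $x$ and multiplying $u,v,w,\gamma,F$ by constants, we may assume that the equations are
\begin{equation}\label{norm}
u_t=\Delta P+uF(w),\qquad v_t=\Delta v+u-v,\qquad w_t=d\Delta w-uF(w),\qquad P:=\gamma(v)u,
\end{equation}
where $d=1/D$, and that $\kappa=1$ whenever \eqref{pow} is assumed.

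Let $\cA=1-\Delta$ with the Neumann condition. Let $\cN f$ be the solution of mean zero of $-\Delta\phi=f-\bar f$, $\partial_\nu\phi=0$, and put $If(x)=\io|x-y|^{2-n}f(y)\,dy$. The standard bounds for Green's functions give, for $f\geq0$,
\begin{equation}\label{green}
\cA^{-1}f\asymp If,\qquad|\cN f|\leq CIf,\qquad\|If\|_{L^{n/(n-2),\infty}}\leq C\|f\|_{L^1}.
\end{equation}
The kernel of $I^2$ is at most $C|x-y|^{5/2-n}$, and $\cN f=\cA^{-1}f-\bar f+\cN\cA^{-1}f$. Hence for $f\geq0$ and every $\eps>0$,
\begin{equation}\label{lower}
\cA^{-2}f+|\cN f-\cA^{-1}f|\leq\eps\cA^{-1}f+C_\eps\|f\|_{L^1}.
\end{equation}

Finally, let $\mathcal Q$ be the orthogonal projection of $L^2(\Omega)^n$ onto gradients. It is a Calder\'on--Zygmund operator, whose kernel is the mixed second derivative of the kernel of $\cN$. It is therefore bounded on $L^r$ for $1<r<\infty$. It is also bounded on $L^2(\varrho\,dx)$ for every Muckenhoupt weight $\varrho\in A_2$, with a norm controlled by the $A_2$ constant (cf.\ \cite{CF}).

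\section{A priori estimates}\label{sec3}

In this section $(u,v,w)$ is a fixed solution of \eqref{norm}. After a shift of time it is classical up to $t=0$.

\subsection{The potential of \texorpdfstring{$u$}{u}}

\begin{lemma}\label{lmz}
There is a constant $C_0$ such that $z:=\cN u+C_0$ satisfies
$$z\geq1,\qquad z\asymp Iu\asymp v,\qquad|v-z|\leq\eps z+C_\eps\quad\text{for every }\eps>0.$$
\end{lemma}

\begin{proof}
Let $g=\cA^{-1}u$ and $\Gamma(s)=v_*\gamma(v_*)+\int_{v_*}^s\gamma$. Then
\begin{align*}
(\partial_t+\cA)(v-g)&=-g_t=P-\cA^{-1}[P+uF(w)],\\
(\partial_t+\cA)\Gamma(v)&=P-\gamma'(v)|\nabla v|^2+\Gamma(v)-v\gamma(v)\geq P.
\end{align*}
The operator $\mathcal Sf=\int_0^te^{-(t-s)\cA}f(s)\,ds$ preserves order and commutes with $\cA^{-1}$. Since $\mathcal SP\leq\Gamma(v)$ and $\mathcal Su\leq v$, we obtain, with $F^*=\sup F(w)$,
\begin{equation}\label{vg}
-\cA^{-1}[\Gamma(v)+F^*v]\leq v-g-e^{-t\cA}(v-g)(0)\leq\Gamma(v).
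\end{equation}
As $\Gamma(s)=o(s)$, this first gives $v\leq2g+C$, and then $|v-g|\leq\eps g+C_\eps$ by \eqref{lower}. The same bound holds for $|\cN u-g|$. It remains to choose $C_0$ so that $z\geq1+g/2$, and to recall that $g\geq c$ and $v\geq v_*$.
\end{proof}

Put $\lambda(t)=\bar P$, so that $0<\lambda\leq C$, and put $\zeta=z+\cN w$. Applying $\cN$ to \eqref{norm}, we find
\begin{gather}
-\Delta z=u-\bar u,\qquad z_t=\lambda-P+f,\qquad f:=\cN(uF(w)),\label{zeq}\\
|\zeta-z|\leq C,\qquad\zeta_t=\lambda-P+d(\bar w-w).\label{zeta}
\end{gather}

\subsection{A lower bound for unbounded solutions}

The next lemma says that a high peak of $z$ is preceded by a long period during which $z$ is large in an integral norm.

\begin{lemma}\label{lmH}
Assume \eqref{one} with $k\geq1$, and suppose that the solution is not bounded. Then there is $c_1>0$ such that for every large $H$ one can find $T\geq2c_1H$ with $z\leq2H$ in $\Omega\times[0,T]$ and
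$$\|z(t)\|_{L^\theta}\geq c_\theta H^{1-\frac{n(k-1)}{2\theta}}\quad\text{for all }\theta\geq1\text{ and }t\in[T-2c_1H,\,T-c_1H].$$
Here $c_\theta>0$ does not depend on $H$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lmex} and \ref{lmz}, $\zeta$ is unbounded from above. Let $T$ be the first time at which $\max\zeta=H$. Since $\zeta_t\leq C$, we have $T\geq cH$. On $[0,T]$ we have $z\leq2H$, and hence $\gamma(v)\geq a:=cH^{-k}$. As $u\geq0$ and $u\geq-\Delta\zeta-C$, it follows from \eqref{zeta} that $\zeta_t\leq C-au\leq a\Delta\zeta+C$. By comparison,
$$H\leq\|e^{a(T-t)\Delta}z(t)\|_{L^\infty}+C+C(T-t).$$
If $c_1$ is small and $t$ lies in the stated interval, the last two terms add up to at most $H/2$. The first term is at most $C(H^{1-k})^{-n/(2\theta)}\|z(t)\|_{L^\theta}$.
\end{proof}

\emph{In the rest of this section the hypotheses of Theorem \ref{th1} are in force, and $k\geq\frac n{n-2}$.}

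\subsection{The decay of \texorpdfstring{$w$}{w}}

\begin{lemma}\label{lmw}
The function $\eta(t):=\|F(w(\cdot,t))\|_{L^\infty}$ is integrable on $(0,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $w_0\not\equiv0$. Then $Y=\|w\|_{L^2}$ is positive and non-increasing, and by \eqref{Fs}
$$Y|Y'|\geq d\io|\nabla w|^2+c\io uw^{\sigma+1}.$$
Testing $-\Delta z=u-\bar u$ with $\psi^2/z$ gives $\io u\psi^2/z\leq\io|\nabla\psi|^2+\bar u\io\psi^2$. Let $h\geq1$ be a number, and let $\phi$ be a function with $0\leq\phi\leq Cu\min\{1,h/z\}$. We multiply the pointwise inequality
$$\bar w^2\leq4(w-\bar w)^2+C\bar w^{1-\sigma}w^{\sigma+1}$$
by $\phi$ and take $\psi=w-\bar w$. This yields $\bar w^2\io\phi\leq C(h+\bar w^{1-\sigma})Y|Y'|$. By Poincar\'e's inequality, either $Y\asymp\bar w$ or $Y^2\leq C\io|\nabla w|^2$. In both cases
$$Y\io\phi\leq C(h+Y^{1-\sigma})|Y'|.$$
The pair $(\phi,h)=(P,1)$ is admissible because $\gamma(v)\leq C/z$. So is the pair $(u,h(t))$ with $h(t)=1+\int_0^t(\lambda+Y)$, because $z\leq Ch(t)$ by \eqref{zeta}. Hence
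\begin{equation}\label{Y}
\lambda\leq CY^{-\sigma}|Y'|,\qquad Y\leq C(h+Y^{1-\sigma})|Y'|.
\end{equation}
Thus $h'\leq C|Y'|(h+Y^{-\sigma})$, and Gr\"onwall's inequality gives $h\leq C+C\int_Y^{Y(0)}s^{-\sigma}ds$. Inserting this into \eqref{Y}, we find $Y^\sigma\leq C(1+|\log Y|)|Y'|$, which is integrable. Finally, $w$ is a subsolution of a heat equation, so $\eta(t+1)\leq CY(t)^\sigma$.
\end{proof}

\subsection{A weighted gradient inequality}

We treat the two cases of Theorem \ref{th1} together. In case (ii) the ball is centered at the origin and $r=|x|$. Set
$$X=|\nabla z|,\quad\beta=\frac{k+1}2\quad\text{in case (i)};\qquad X=-\frac{z_r}r,\quad\beta=k\quad\text{in case (ii)}.$$
Given $\eps\in(0,1)$, choose a smooth function $p:[0,\infty)\to[2,3]$ such that
$$p(\xi)=3\ \text{ for }\xi\leq1/\eps,\qquad p(\xi)=2\ \text{ for large }\xi,\qquad|\xi p'(\xi)|\leq\eps.$$
Define $\Theta$ by $\xi\Theta'=(p-2)\Theta$ and $\Theta(1)=1$. Then $\min\{\xi,1\}\leq\Theta(\xi)\leq\min\{\xi,C_\eps\}$. Below, $p$ and $\Theta$ are evaluated at $\xi=|X|z^{-\beta}$, and
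$$\omega=z^{\beta-k}\Theta,\qquad\varphi=z^k\omega|\nabla z|^2,\qquad q=\frac{|\nabla z|^2}z,\qquad J=|D^2z|+q,\qquad\cD=\io\omega J^2.$$
Thus $\varphi=|X||\nabla z|^2$ for $\xi\leq1/\eps$, while $\varphi$ is a multiple of $z^\beta|\nabla z|^2$ for large $\xi$. We also write
$$A=\nabla z\cdot\nabla\log|X|,\qquad l=k-\beta(3-p),\qquad b=\frac{(3-p)(p-1)}p.$$
In both cases $|A|\leq CJ$, and
\begin{equation}\label{logs}
\nabla\log\omega=(p-2)\nabla\log|X|-l\,\frac{\nabla z}z,\qquad|\nabla p||\nabla z|\leq C\eps J.
\end{equation}
Since $z(\cdot,t)\in C^3(\overline\Omega)$ and $p=3$ near $\{X=0\}$, the vector fields below are Lipschitz continuous. Their divergences vanish almost everywhere on $\{X=0\}$.

The first variation of $\Phi:=\io\varphi$ with respect to $z$ is
\begin{equation}\label{rho}
\rho=\beta(3-p)\frac\varphi z-\nabla\cdot\mathbf a,\qquad\mathbf a:=pz^k\omega\nabla z.
\end{equation}
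By \eqref{logs},
\begin{equation}\label{rho2}
\rho=-pz^k\omega\big[\Delta z+(p-2)A+\beta bq+O(\eps)J\big].
\end{equation}
The following inequality is the source of the exponents $k_n$ and $k_S$.

\begin{lemma}\label{lmT}
There are $c_0,C>0$ such that, for all sufficiently small $\eps$,
$$\mathcal T:=-\io z^{-k}\rho\,\Delta z\geq c_0\cD-C.$$
\end{lemma}

\begin{proof}
By \eqref{rho2},
$$\mathcal T=\io p\,\omega T_0+O(\eps)\cD,\qquad T_0=\Delta z\,\big(\Delta z+(p-2)A+\beta bq\big).$$
We shall add divergences, multiplied by smooth functions of $p$, so as to obtain a positive definite quadratic form. By \eqref{logs}, differentiating these multipliers costs only $O(\eps)\cD$. Put
$$\Lambda_0=p-2+b=\frac{2p-3}p,\qquad\Lambda_1=\frac{2(p-1)+b}{p+1}=\frac{(p-1)(p+3)}{p(p+1)},$$
so that $\frac12\leq\Lambda_0\leq\Lambda_1\leq1$.

\emph{Step 1: the quadratic form in case (i).} With $e=\nabla z/|\nabla z|$ we have $A=e\cdot D^2z\,e$. Let $B=\Delta z-A$ and $\mathcal R=|D^2z|^2-A^2-\frac{B^2}{n-1}\geq0$. Then
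\begin{align*}
\nabla\cdot\big(\omega(\Delta z\nabla z-D^2z\nabla z)\big)&=\omega\big[(\Delta z)^2-|D^2z|^2+(p-2)(A\Delta z-|D^2z\,e|^2)-lqB\big]\\
&\leq\omega(N_1-\mathcal R),\\
\nabla\cdot(\omega q\nabla z)&=\omega N_2,
\end{align*}
where
$$N_1=pAB+\frac{n-2}{n-1}B^2-lqB,\qquad N_2=q\big[(p+1)A+B-(l+1)q\big].$$
The number $\frac{k_n-1}{k_n+3}$ is the positive root of $9(n-1)\tau^2+8(n-2)\tau=8$. Since $k<k_n$, we can fix $\tau\in(0,\frac12)$ with
\begin{equation}\label{tau}
\tau>\frac{k-1}{k+3},\qquad9(n-1)\tau^2+8(n-2)\tau<8.
\end{equation}
Define
$$\mu_1=\frac{p\tau}{2(p-1)},\qquad\Lambda=\frac{(1+\tau)l/\beta+(1+\mu_1)b}{1+(p+1)\mu_1},\qquad\mu_2=\frac{(p+1)\Lambda-b}{2(p-1)}.$$
Using $l+1=\beta(p-1)$ and expanding, we get
\begin{equation}\label{sq}
\begin{aligned}
T_0-(1+\tau)N_1-\beta\Lambda N_2={}&(p-1)(A-\mu_1B-\beta\mu_2q)^2+(p-1)\beta^2(\Lambda-\mu_2^2)q^2\\
&+\Big(1-(1+\tau)\frac{n-2}{n-1}-\frac{p^2\tau^2}{4(p-1)}\Big)B^2.
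\end{aligned}
\end{equation}
The last coefficient is positive by \eqref{tau}, because $\frac{p^2}{4(p-1)}\leq\frac98$.

We claim that $\Lambda>\mu_2^2$. By \eqref{tau} we have $\frac{1-\tau}{1+\tau}<\frac1\beta\leq1$, and so $p-2\leq(1+\tau)l/\beta<p-2+p\tau$. Since $(p+1)\mu_1\leq3\tau\leq\frac32$, it follows that
$$\frac25\Lambda_0\leq\Lambda<\frac{\Lambda_0+(p+1)\mu_1\Lambda_1}{1+(p+1)\mu_1}\leq\frac25\Lambda_0+\frac35\Lambda_1.$$
For fixed $p$, the expression $\Lambda-\mu_2^2$ is a concave function of $\Lambda$. At $\Lambda=\frac25\Lambda_0$ we have $-\frac14\leq\mu_2\leq\frac35\Lambda_0$, so it is positive there. At $\Lambda=\frac25\Lambda_0+\frac35\Lambda_1$ we have $\mu_2=1-\frac{3-p}{5(p-1)}$, and its value is
$$\frac{(3-p)(p^3-7p^2+27p-25)}{25p(p+1)(p-1)^2}\geq0.$$
This proves the claim.

Hence \eqref{sq} is positive definite in $(A,B,q)$, uniformly for $p\in[2,3]$, and together with $\mathcal R$ it controls $J^2$. On $\partial\Omega$ we have $\partial_\nu z=0$, and therefore $|\nu\cdot D^2z\nabla z|\leq C|\nabla z|^2$. For small $\eps$ we arrive at
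\begin{equation}\label{Tb}
\mathcal T\geq c\cD-C\int_{\partial\Omega}\omega|\nabla z|^2.
\end{equation}

\emph{Step 2: the boundary term.} We have $|\nabla(\omega|\nabla z|^2)|\leq C\omega J|\nabla z|$. The trace inequality in $W^{1,1}$ gives, for any $\delta>0$,
$$\int_{\partial\Omega}\omega|\nabla z|^2\leq\delta\cD+C_\delta\io\omega|\nabla z|^2\leq2\delta\cD+C'_\delta\io z^{3-k}.$$
In the last step we used $|\nabla z|^2=q^2z^2/|\nabla z|^2$ where $|\nabla z|/z$ is large, and $\omega\leq z^{-k}|\nabla z|$ elsewhere. Let $\psi=z^{3-k}$. Where $|\nabla z|\geq z$ we have $\omega q^2\geq z^{2-k}|\nabla z|$. Therefore $|\nabla\psi|\leq C(\psi+\omega q^2)$ everywhere. Moreover $\io\psi^{1/2}\leq\io z\leq C$, so the Gagliardo--Nirenberg inequality gives $\io\psi\leq\delta'\io|\nabla\psi|+C_{\delta'}$. Thus $\io\psi\leq C\delta'\cD+C_{\delta'}$ for all small $\delta'$, and the boundary term in \eqref{Tb} can be absorbed.

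\emph{Step 3: case (ii).} Now $A=-rX_r$, $\Delta z=A-nX$ and $|D^2z|^2=(A-X)^2+(n-1)X^2$. The fields $\omega X\nabla z$ and $\omega q\nabla z$ vanish on $\partial\Omega$. Their divergences are $\omega N_3$ and $\omega N_4$, where
$$N_3=X(pA-nX-lq),\qquad N_4=q\big[(p+1)A-(n+2)X-(l+1)q\big].$$
Here $l=k(p-2)$. With $y=\frac{n+2}n\in(1,\frac53]$ and $\Lambda=\Lambda_0/y$ we find
\begin{equation}\label{sqr}
T_0+nN_3-k\Lambda N_4=(p-1)A^2-k\big((p+1)\Lambda-b\big)qA+k^2\Lambda\Big(p-2+\frac1k\Big)q^2.
\end{equation}
The condition $k<k_S$ means $\frac1k>\frac2y-1$. So \eqref{sqr} is positive definite in $(A,q)$ provided that
$$4p(p-1)(2p-3)\big(2-(3-p)y\big)-\big((2p-3)(p+1)-(3-p)(p-1)y\big)^2\geq0.$$
The left side is concave in $y$. Its values at $y=1$ and $y=\frac53$ are
$$p(3-p)(p^2+p-4)\qquad\text{and}\qquad\tfrac19(3-p)(p^3+13p^2-20p-12),$$
and both are non-negative on $[2,3]$. Subtracting a small multiple of $N_3$ from \eqref{sqr} now gives a form which is positive definite in $(A,q,X)$, uniformly in $p$. Hence $\mathcal T\geq c\cD$ for small $\eps$.
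\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lmE}
One can choose $\eps$ and $C_1>0$ such that $\Psi:=1+\Phi+C_1\io|\nabla z|^2$ satisfies
$$\Psi'+c\cD\leq C+C\eta(t)\Psi\quad\text{for all }t>0.$$
\end{lemma}

\begin{proof}
Let $a=z^k\gamma(v)$. From \eqref{zeq} we obtain
\begin{equation}\label{dPhi}
\Phi'=\io\rho z_t=-\mathcal T+\lambda\io\rho-\io z^{-k}\rho\big((a-1)u+\bar u\big)+\io\rho f.
\end{equation}
By \eqref{rho}, $\io\rho=\beta\io(3-p)z^k\omega q$. Where $p\neq3$ we have $\xi\geq1/\eps$. There $z^k\leq\eps^2q$ in case (i), and $z^k\leq\eps|X|$ in case (ii). Thus $\lambda\io\rho\leq C\eps\cD$. We fix $\eps$ so small that Lemma \ref{lmT} applies and this term is at most $\frac{c_0}4\cD$.

By Lemma \ref{lmz} and \eqref{pow}, $a\asymp1$, and for each $\delta>0$ there is $L$ such that $|a-1|\leq\delta$ on $\{z\geq L\}$. Since $|\rho|\leq Cz^k\omega J$ and $u\leq C(1+J)$, the third term in \eqref{dPhi} is at most
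$$C\delta\cD+C_\delta\io\omega+C_\delta\int_{\{z\leq L\}}\omega u^2.$$
From $\omega\leq z^{-k}|X|\leq C(1+J)$ we get $\io\omega\leq\delta'\cD+C_{\delta'}$ for every $\delta'>0$. Because $\Theta$ is bounded, $\omega u^2\leq C_LuP$ on $\{z\leq L\}$. Choosing first $\delta$ and then $\delta'$, we conclude that
\begin{equation}\label{dPhi2}
\Phi'+\frac{c_0}2\cD\leq C+C\io uP+\io\rho f.
\end{equation}
On the other hand,
\begin{equation}\label{dE}
\frac12\frac d{dt}\io|\nabla z|^2+\io uP=\bar u\io P+\io\nabla z\cdot\nabla f.
\end{equation}
Adding a large multiple of \eqref{dE} to \eqref{dPhi2} removes $\io uP$. It remains to estimate the terms containing $f$.

As $|f|\leq C\eta z$, we have $\io\rho f\leq C\eta\Phi+\io\mathbf a\cdot\nabla f$. For a vector field $\mathbf b$, write $\mathcal Q\mathbf b=\nabla\Xi$ with $\bar\Xi=0$. Then
\begin{equation}\label{proj}
\io\mathbf b\cdot\nabla f=\io uF(w)\Xi\leq\eta\io(\bar u-\Delta z)|\Xi|\leq C\eta\io(1+|\nabla z|)|\mathcal Q\mathbf b|.
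\end{equation}
Taking $\mathbf b=\nabla z$ settles the last term in \eqref{dE}.

In case (i) we have $\varphi\asymp\min\{|\nabla z|^3,z^\beta|\nabla z|^2\}$ and $|\mathbf a|^{3/2}+z^{-\beta}|\mathbf a|^2\leq C\varphi$. Since $k<k_S$, we have $1\leq\beta<\frac n{n-2}$, so $|x|^{(2-n)\beta}$ is an $A_1$ weight. By Minkowski's inequality, $(Iu)^\beta$ is an $A_1$ weight with a constant independent of $u$. Hence $z^{-\beta}\asymp(Iu)^{-\beta}\in A_2$ uniformly in time, and
$$\io|\mathcal Q\mathbf a|^{3/2}+\io z^{-\beta}|\mathcal Q\mathbf a|^2\leq C\Phi.$$
We use the first of these bounds in \eqref{proj} where $|\nabla z|\leq z^\beta$, and the second elsewhere. Young's inequality gives $\io\mathbf a\cdot\nabla f\leq C\eta(1+\Phi)$.

In case (ii), integrating the equations for $f$ and $z$ over balls gives $|f_r|\leq C\eta r(1+|X|)$. Since $|\mathbf a|=p\varphi/(r|X|)$ and $\varphi\leq r^2|X|^3$, we get $|\mathbf a\cdot\nabla f|\leq C\eta(1+\varphi)$.
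\end{proof}

Our last estimate describes the times at which the dissipation is not large.

\begin{lemma}\label{lmC}
Let $\theta=\frac{3k+1}2$. Then $\theta>\frac{n(k-1)}2$, and for every $K$ there is $C_K$ such that $\cD(t)\leq K$ implies
$$\|z(t)\|_{L^\theta}\leq C_K\qquad\text{and}\qquad\Psi(t)\leq C_K\|z(t)\|_{L^\infty}.$$
\end{lemma}

\begin{proof}
The first assertion is $(n-3)(k-1)<4$, which follows from $k<k_S$. Let $\chi=|\nabla z|z^{-(k+1)/2}$, so that $q=z^k\chi^2$. In both cases $\omega\geq cz^{(1-k)/2}\min\{\chi,1\}$. Hence
$$\cD\geq c\io z^\theta\frac{\chi^5}{1+\chi}.$$
Take $\theta'>\theta$ close to $\theta$, and let $h$ maximize $h^{\theta'}|\{z\geq h\}|$ over $h>0$. To bound $\|z\|_{L^\theta}$ it is enough to bound this maximum, so we may assume that it exceeds $1$ and that $h$ is large. Write $|\{z\geq h\}|=R^n$. By \eqref{green} and maximality,
\begin{equation}\label{range}
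h^{-\theta'/n}\leq R\leq Ch^{-1/(n-2)},\qquad|\{z\geq h/2\}|\leq2^{\theta'}R^n\leq|\Omega|/2.
\end{equation}
The coarea formula and the relative isoperimetric inequality give $\int_{\{h/2<z<h\}}|\nabla z|\geq chR^{n-1}$. Since $\chi^5/(1+\chi)$ is convex, Jensen's inequality yields
$$K\geq ch^\theta R^n\min\{\chi_0^4,\chi_0^5\},\qquad\chi_0=h^{(1-k)/2}R^{-1}.$$
The logarithm of the right side is concave in $\log R$. Evaluating it at the endpoints in \eqref{range}, and using $k\geq\frac n{n-2}$ at the upper one, we find
$$K\geq c\min\Big\{h^{\theta-\theta'+4(\frac{\theta'}n-\frac{k-1}2)},\ h^{\frac{2n-1}{n-2}-k}\Big\}.$$
Both exponents are positive. So $h\leq C_K$, and hence $\|z\|_{L^\theta}\leq C_K$.

Next, $\io|\nabla z|^2\leq\io uz\leq C\|z\|_{L^\infty}$. In case (i) we have $\varphi\leq z\omega q^2$ where $\chi\geq1$, and $\varphi\leq z^{\theta+1}$ elsewhere. In case (ii), the inequality $z_r\leq Cr$ and the $L^\theta$ bound give $z\leq C_Kr^{-n/\theta}$. Hence $r^2z^{k-1}\leq C_K$ and $\varphi=r^2z^k\omega X^2\leq C_Kz\,\omega J^2$. In both cases $\Phi\leq C_K\|z\|_{L^\infty}$.
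\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th3}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $k\geq1$. Choose $\theta\geq1$ with $\frac{n(k-1)}2<\theta<\frac n{n-2}$. By \eqref{green}, $\|z(t)\|_{L^\theta}$ is bounded. Lemma \ref{lmH} then excludes an unbounded solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In view of Theorem \ref{th3}, let $k\geq\frac n{n-2}$. By Lemmas \ref{lmw} and \ref{lmE}, the function $\tilde\Psi=\Psi\exp(-C\int_0^t\eta)$ satisfies $\tilde\Psi\asymp\Psi$ and
\begin{equation}\label{fin}
\tilde\Psi'+c_2\cD\leq C_2.
\end{equation}
Suppose that the solution is unbounded, and take $H$ and $T$ from Lemma \ref{lmH}. At each time in $[0,T]$, either $\cD>C_2/c_2$ and $\tilde\Psi'<0$, or else $\tilde\Psi\leq CH$ by Lemma \ref{lmC}. Therefore $\tilde\Psi\leq CH$ on $[0,T]$. Integrating \eqref{fin} over $[T-2c_1H,T-c_1H]$, we find a time $t$ in this interval with $\cD(t)\leq C$, where $C$ is independent of $H$. With $\theta=\frac{3k+1}2$, Lemmas \ref{lmH} and \ref{lmC} give
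$$c_\theta H^{1-\frac{n(k-1)}{2\theta}}\leq\|z(t)\|_{L^\theta}\leq C.$$
This is false for large $H$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec5}

We consider \eqref{norm} with $w\equiv0$ and $x_0=0$. The auxiliary letters of Section \ref{sec3} are now free for other use. We put
$$\ell=k(n-2)>n+2,\qquad a=\frac1{\ell-2},\qquad\langle y\rangle=1+|y|.$$

\subsection{The self-similar profile}

\begin{lemma}\label{lmP}
There are smooth positive radial functions $U,V,\Pi$ on $\R^n$ such that
$$-\Delta V=U=\Pi V^k,\qquad\nabla\Pi=ayU,\qquad\int_{\R^n}U=m,\qquad V\asymp\langle y\rangle^{2-n},\qquad\Pi\asymp1.$$
\end{lemma}

\begin{proof}
For $\mu>0$ we solve
$$V''+\frac{n-1}rV'=-\Pi V^k,\qquad\Pi'=\mu r\Pi V^k,\qquad V(0)=\Pi(0)=1,\quad V'(0)=0,$$
as long as $V>0$. Since $-V'\geq rV^k/n$, we have $V^{1-k}\geq1+\frac{k-1}{2n}r^2$. Thus $r^2V^k\leq C\langle r\rangle^{-2/(k-1)}$ and $1\leq\Pi\leq e^{C\mu}$, with $C$ independent of $\mu$. The Pohozaev function
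$$G=\frac12r^nV'^2+\frac{n-2}2r^{n-1}VV'+\frac{r^n\Pi V^{k+1}}{k+1}$$
satisfies
$$G'=\frac{r^{n-1}\Pi V^{k+1}}{k+1}\Big(\mu r^2V^k-\frac{\ell-n-2}2\Big).$$
So $G'<0$ for $r>r_\mu$, where $r_\mu$ can be chosen continuous in $\mu$ and equal to zero for small $\mu$.

Let $M_0$ be the set of $\mu$ for which $V$ reaches zero. Let $M_1$ be the set of $\mu$ for which $G(r)<0$ at some $r>r_\mu$ with $V>0$ on $[0,r]$. Both sets are open. They are disjoint, since $G>0$ at a zero of $V$. Small values of $\mu$ belong to $M_1$.

We show that large values belong to $M_0$. Suppose that $V>0$ everywhere. Being superharmonic, $V$ satisfies $(r^{n-2}V)'\geq0$. Define $r_1$ by $V(r_1)=\frac12$. Then $n\leq r_1^2\Pi(r_1)\leq r_1^2e^{\mu r_1^2}$, so $\mu r_1^2\to\infty$ as $\mu\to\infty$. On $[0,3r_1]$ we have $V\geq\frac123^{2-n}$. Hence
$$n-2\geq-3r_1V'(3r_1)\geq cr_1^2\Pi(2r_1)\geq cr_1^2\Pi(r_1)e^{c\mu r_1^2}\geq ce^{c\mu r_1^2},$$
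which is impossible for large $\mu$.

By connectedness there is $\mu\notin M_0\cup M_1$. For this value $V>0$, and $G\geq0$ for large $r$. In terms of $\psi=-rV'/V\in(0,n-2]$, the latter inequality gives
$$r\psi'=r^2\Pi V^{k-1}-\psi(n-2-\psi)\geq\frac{k-1}2\psi(n-2-\psi).$$
Therefore $n-2-\psi=O(r^{-c})$, and $V\asymp\langle r\rangle^{2-n}$. Finally, replacing $(V,\Pi)$ by $(AV(Br),A^{1-k}B^2\Pi(Br))$ multiplies $\mu$ by $A^{-k}B^2$ and the mass by $AB^{2-n}$. As $\ell\neq2$, we can make these equal to $a$ and $m$.
\end{proof}

\subsection{The linearized problem}

The following estimate controls the nonlocal term far from the origin. In it, $I$ denotes the Riesz potential over an open set $O\subset\R^n$, and $q_0=\frac{n(k-1)}3>\frac n{n-2}$.

\begin{lemma}\label{lmtail}
Let $W\asymp I\mu$ on $O$ for some $\mu\geq0$, and let $\|W\|_{L^\infty}+\|W\|_{L^{q_0}}\leq C$. Then for every measurable $S\subset O$ and every $f$,
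$$\int_SW^{k-2}(I|f|)^2\leq C'\|W\|_{L^{q_0}(S)}^{2(k-1)/3}\int_OW^{-k}f^2,$$
where $C'$ depends only on $n$, $k$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
Splitting the kernel gives $\|Ih\|_{L^\infty}\leq C\|h\|_{L^\infty}^{1/3}\|h\|_{L^{n/3}}^{2/3}$. In particular $I(W^{k-1})$ is bounded. The elementary inequality
$$|x-\xi|^{2-n}|\xi-y|^{2-n}\leq2^{n-2}|x-y|^{2-n}\big(|x-\xi|^{2-n}+|\xi-y|^{2-n}\big)$$
then shows that $I(W^k)\leq CI(W^{k-1}I\mu)\leq CW$. By the Cauchy--Schwarz inequality, $(I|f|)^2\leq CW\,I(W^{-k}f^2)$. So by Fubini's theorem the left side is at most $C\|I(\mathbf 1_SW^{k-1})\|_{L^\infty}\int_OW^{-k}f^2$, and we apply the first estimate again.
\end{proof}

Let $\cH=\dot H^{-1}(\R^n)$, with norm $\|\nabla\phi_f\|_{L^2}$, where $\phi_f=(-\Delta)^{-1}f$. Let
$$\cV=\Big\{f:\ \|f\|_\cV^2=\int V^{-k}f^2<\infty,\ \int f=0\Big\},\qquad\mathscr D_0=\Big\{\chi\in C_c^\infty(\R^n):\int\chi=0\Big\}.$$
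The space $\mathscr D_0$ is dense in $\cV$ and in $\cH$. The embedding $\cV\subset\cH$ is compact, by Rellich's theorem and the bound $\|f\|_{L^{2n/(n+2)}(S)}\leq\|V^{k/2}\|_{L^n(S)}\|f\|_\cV$. We consider the problem
\begin{equation}\label{lin}
\frac d{ds}\int\phi_f\chi+\int\Big[V^{-k}f-\frac{k\Pi}V\phi_f+a(n-2)\phi_f+ay\cdot\nabla\phi_f\Big]\chi=0\quad\text{for all }\chi\in\mathscr D_0.
\end{equation}
Lemma \ref{lmtail} outside a large ball and Sobolev's inequality inside it give
$$\int V^{k-2}\phi_f^2\leq\eps\|f\|_\cV^2+C_\eps\|f\|_\cH^2.$$
The terms containing $a$ are bounded by $C\|f\|_\cH\|\chi\|_\cV$. So the bilinear form in \eqref{lin} is bounded on $\cV$ and satisfies G\aa rding's inequality.

By Lions' theorem \cite{LM}, for each $f_0\in\cH$ there is a unique solution $f(s)=S(s)f_0$ in $L^2_{loc}([0,\infty);\cV)$ with initial value $f_0$. It belongs to $H^1_{loc}([0,\infty);\cV')\cap C([0,\infty);\cH)$ and depends boundedly on $f_0$. Let $\cX=L^2(0,1;\cH)$. The map $\cE:\cH\to\cX$, $\cE f_0=S(\cdot)f_0$, is compact by the Aubin--Lions lemma. Hence
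$$\cB_0Y:=\cE\int_0^1S(1-s)Y(s)\,ds$$
defines a compact operator on $\cX$, and $\cB_0\cE=\cE S(1)$. Put $\delta_1=\min\{\delta,\frac12\}$. Since the spectrum of $\cB_0$ is countable, we can fix $\delta_2\in(0,\delta_1)$ such that
\begin{equation}\label{hyp}
\cB:=e^{a\delta_2}\cB_0\ \text{ has no spectrum on the unit circle.}
\end{equation}
No other spectral information will be needed.

\subsection{Estimates near the profile}

Let $R=t^{-a}$, $s=\log t$, $y=x/R$ and $\Omega_s=\Omega/R$. Let $\varpi=(R\langle y\rangle)^{\delta_1}$, which is bounded on $\Omega_s$ uniformly for $s\geq0$. Define
$$u_*=R^{-n}U(y),\qquad z_*=R^{2-n}V(y),\qquad P_*=R^{\ell-n}\Pi(y).$$
Since $tR^{\ell-2}=1$, we have $\partial_tu_*=\Delta P_*$. We adjust the mass by setting
$$\hat u=u_*+\frac1{|\Omega|}\int_{\R^n\setminus\Omega}u_*=u_*+O(R^{\ell-n}).$$
On $\partial\Omega$ we have $\nabla P_*=axu_*/t=O(R^{\ell-n}/t)$. Adding to $P_*$ a function with spatially constant Laplacian which cancels this flux, we obtain $\hat P$ with
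$$\hat u_t=\Delta\hat P,\qquad\partial_\nu\hat P=0,\qquad\hat P=P_*\big(1+O(1/t)\big).$$
Also $\nabla z_*$ is bounded on $\partial\Omega$, so $|\cA^{-1}\hat u-z_*|\leq C+CIz_*\leq C(R+|x|)^{5/2-n}$.

We consider solutions starting at a large time $t_0=e^{s_0}$ from smooth data with
\begin{equation}\label{data}
0<u(t_0)\leq2\hat u(t_0),\qquad\io u(t_0)=m,\qquad v(t_0)=\cA^{-1}u(t_0).
\end{equation}
The constants below depend neither on $s_0$ nor on these data. The formula
$$v(t)=\int_0^\infty e^{-\tau\cA}u(\max\{t-\tau,t_0\})\,d\tau$$
shows that $v_*$ can be chosen to depend only on $m$ and $\Omega$. Since $k>1$, the function $\Gamma$ is bounded, and \eqref{vg} gives $|v-\cA^{-1}u|\leq C$.

As functions of $y\in\Omega_s$ and $s$, let
$$f=R^n(u-\hat u),\qquad W=R^{n-2}v,\qquad\phi=R^{n-2}\cA^{-1}(u-\hat u),\qquad\psi=R^{n-2}\cN(u-\hat u),$$
and extend $f$ by zero. Then $\int f=0$ and $-\Delta\psi=-\Delta\phi+R^2\phi=f$, with Neumann conditions. The extension and Sobolev inequalities of $\Omega$ give, after scaling,
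\begin{equation}\label{equiv}
\|\nabla\psi\|_{L^2}\asymp\|f\|_\cH,\qquad\|\nabla\phi\|_{L^2}+\|\phi\|_{L^{2n/(n-2)}}\leq C\|f\|_\cH.
\end{equation}
With $I$ now taken over $\Omega_s$, the preceding estimates show that
\begin{equation}\label{Wexp}
|\phi|\leq CI|f|,\qquad W\asymp I(R^nu),\qquad W=V+\phi+O(\varpi V).
\end{equation}
Write $R^{n-\ell}(P-\hat P)=\tilde\gamma f+h$, where $\tilde\gamma=R^{-\ell}\gamma(v)\asymp W^{-k}$. From $(u-\hat u)_t=\Delta(P-\hat P)$ we get
\begin{equation}\label{psi}
\psi_s+a(n-2)\psi+ay\cdot\nabla\psi+\tilde\gamma f+h=\text{a function of }s\text{ only}.
\end{equation}

\begin{lemma}\label{lmen}
There is $\eps_*>0$ with the following property. If $s_0$ is large and $\|f\|_\cH\leq\eps_*$ on $[s_0,s_1]$, then on this interval $cV\leq W\leq C$ and
\begin{equation}\label{en}
\frac d{ds}\|\nabla\psi\|_{L^2}^2+c\int_{\Omega_s}W^{-k}f^2\leq C\|\nabla\psi\|_{L^2}^2+CR^{2\delta_1}.
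\end{equation}
\end{lemma}

\begin{proof}
Testing $f$ with a fixed bump function shows that $\int_{B_R}u\geq c$ if $\eps_*$ is small. Hence $W\geq cV$, and $P\leq CR^\ell u$ in $B_R$.

For $t_0\leq t'\leq t\leq2t'$, we average $(\cN u)_t=\bar P-P$ over $B_{R(t)}$ and integrate over $(t',t)$. By \eqref{green},
$$\int_{t'}^t\bar P\leq CR^{2-n}+CtR^{\ell-n}\leq CR^{2-n}.$$
Summing over dyadic time intervals, we obtain $\cN u(t)\leq\cN u(t_0)+\int_{t_0}^t\bar P\leq CR^{2-n}$. By \eqref{lower}, this gives $W\leq C$.

Consequently $\phi$ is bounded in $L^\infty$, as well as in $L^{n/(n-2),\infty}$. We interpolate with \eqref{equiv} and use $W\leq CV+|\phi|$. For every $q\in(\frac n{n-2},\infty)$ this gives $c_q,C_q>0$ with
\begin{equation}\label{Wtail}
\|W\|_{L^q(\Omega_s\setminus B_\rho)}\leq C_q\big(\rho^{-c_q}+\|f\|_\cH^{c_q}\big)\quad\text{for }\rho\geq1.
\end{equation}

The hypothesis on $\gamma$ and the bound $W\geq cV$ give $\tilde\gamma=W^{-k}(1+O(\varpi))$. Also $R^n\hat u=U(1+O(\varpi))$. Hence
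\begin{equation}\label{h}
h=\Pi\big((V/W)^k-1\big)+O(\varpi),\qquad|h|\leq C|\phi|/W+C\varpi.
\end{equation}
At each point either $W\leq CV$ or $W\leq2|\phi|$. Since $\ell>n+2\delta_1$, it follows that
$$\int W^kh^2\leq C\int W^{k-2}\phi^2+C\int\varpi^2V^k\leq C\int W^{k-2}\phi^2+CR^{2\delta_1}.$$
We test $(u-\hat u)_t=\Delta(P-\hat P)$ with $\cN(u-\hat u)$ and rescale. As $R$ decreases, we get
$$\frac12\frac d{ds}\|\nabla\psi\|_{L^2}^2\leq-\int(\tilde\gamma f+h)f\leq-c\int W^{-k}f^2+C\int W^{k-2}\phi^2+CR^{2\delta_1}.$$
If $\rho$ is large and $\eps_*$ is small, the part of the last integral outside $B_\rho$ is absorbed by Lemma \ref{lmtail} and \eqref{Wtail}. The part inside $B_\rho$ is at most $C_\rho\|f\|_\cH^2$ by \eqref{equiv}.
\end{proof}

For $j\geq0$ we set
$$\eps_j=e^{-a\delta_2(s_0+j)},\qquad Y_j=\eps_j^{-1}f(s_0+j+\cdot)\in\cX.$$

\begin{lemma}\label{lmapp}
Let $\eta>0$, and let $\mathcal K$ be a bounded subset of a finite-dimensional subspace of $\mathscr D_0$. If $s_0$ is large enough, then for every $\chi\in\mathcal K$ the solution with $f(s_0)=\eps_0\chi$ and $v(t_0)=\cA^{-1}u(t_0)$ satisfies $\|Y_0-\cE\chi\|_\cX\leq\eta$, and
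$$\|Y_{j+1}-\cB Y_j\|_\cX\leq\eta\quad\text{whenever}\quad\max_{i\leq j}\|Y_i\|_\cX\leq2.$$
\end{lemma}

\begin{proof}
The conditions \eqref{data} hold for large $s_0$. If $\|Y_i\|_\cX\leq2$ for all $i<j$, then
\begin{equation}\label{unif}
\sup_{[s_0+j,\,s_0+j+2]}\|f\|_\cH^2+\int_{s_0+j}^{s_0+j+2}\!\int W^{-k}f^2\leq C_{\mathcal K}\,\eps_j^2.
\end{equation}
Indeed, we apply Gr\"onwall's inequality to \eqref{en}, starting from $s_0$ if $j=0$, and otherwise from a time in $[s_0+j-1,s_0+j]$ at which $\|f\|_\cH\leq2\eps_{j-1}$. For large $s_0$ we have $C_{\mathcal K}\eps_0^2<\eps_*^2$. So, by continuity and induction on $j$, Lemma \ref{lmen} remains applicable.

Now take any sequence of triples $(s_0,j,\chi)$ as above with $s_0\to\infty$. Let $f^\sharp$, $\phi^\sharp$, $\psi^\sharp$, $h^\sharp$ be the corresponding functions, shifted to the time interval $(0,2)$ and divided by $\eps_j$. On compact sets, $W$ is bounded above and below, $W\to V$ in measure, and $\varpi/\eps_j\to0$. Hence, by \eqref{Wexp} and \eqref{h}, $h^\sharp$ is bounded in $L^2_{loc}$ and
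\begin{equation}\label{hlim}
h^\sharp+\frac{k\Pi}V\phi^\sharp\to0\ \text{ in }L^1_{loc},\qquad\tilde\gamma\to V^{-k}\ \text{ in }L^2_{loc}.
\end{equation}
By \eqref{unif}, $f^\sharp$ is bounded in $L^2(0,2;L^2)$. By \eqref{psi}, $\partial_sf^\sharp$ is bounded in $L^2(0,2;H^{-2}_{loc})$. For $r=1$ and $r=\frac{2n}{n+2}$, H\"older's inequality gives
$$\|f^\sharp\|_{L^r(\R^n\setminus B_\rho)}^2\leq\|W\|^k_{L^{kr/(2-r)}(\Omega_s\setminus B_\rho)}\int W^{-k}(f^\sharp)^2,$$
and the first factor is controlled by \eqref{Wtail}. By the Aubin--Lions lemma and these tail bounds, a subsequence of $f^\sharp$ converges in $L^2(0,2;\cH)$ to a function $f_\infty$ with zero spatial integral. By lower semicontinuity, $f_\infty\in L^2(0,2;\cV)$.

The bounds \eqref{equiv} and Liouville's theorem identify the local weak limits of $\phi^\sharp$ and $\nabla\psi^\sharp$ as $\phi_{f_\infty}$ and $\nabla\phi_{f_\infty}$. We test \eqref{psi} with elements of $\mathscr D_0$, which do not see additive constants, and use \eqref{hlim}. This shows that $f_\infty$ solves \eqref{lin}, with $f_\infty(0)=\lim\chi$ if $j=0$ along the sequence. Consequently
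$$Y_j\to\cE f_\infty(0),\qquad Y_{j+1}\to e^{a\delta_2}\cE S(1)f_\infty(0)=\cB\cE f_\infty(0)\quad\text{in }\cX.$$
Both assertions now follow by contradiction.
\end{proof}

\subsection{Choice of the initial data}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{hyp}, $\cX=\cX_s\oplus\cX_u$, where the two spaces correspond to the spectrum of $\cB$ inside and outside the unit circle. Let $\pi_s,\pi_u$ be the projections. The space $\cX_u$ is finite-dimensional, $\cB$ is invertible on it, and
$$M:=\sum_{j\geq0}\big(\|\cB^j\pi_s\|+\|\cB^{-j}\pi_u\|\big)<\infty.$$
Put $\eta=\frac1{2M}$. Since $\cX_u=\cB\cX_u\subset\cE\cH$, there is a linear map $\iota:\cX_u\to\mathscr D_0$ with $\|\cE\iota\xi-\xi\|_\cX\leq\eta\|\xi\|_\cX$. We fix $s_0$ by Lemma \ref{lmapp}, with $\mathcal K$ the image under $\iota$ of the closed unit ball of $\cX_u$. For $\xi$ in this ball we consider the solution with $\chi=\iota\xi$.

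Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$e_0=Y_0-\xi,\qquad e_{j+1}=\vartheta\Big(\max_{i\leq j}\|Y_i\|_\cX\Big)(Y_{j+1}-\cB Y_j).$$
Then $\|e_j\|_\cX\leq2\eta$ for all $j$. Each $e_j$ is a continuous function of $\xi$, because solutions are global and depend continuously on their data \cite{Am}. The map $\xi\mapsto-\sum_{i\geq0}\cB^{-i}\pi_ue_i$ therefore sends the unit ball continuously into itself. By Brouwer's theorem it has a fixed point. For this $\xi$,
$$\hat Y_j:=\cB^j\xi+\sum_{i\leq j}\cB^{j-i}e_i=\sum_{i\leq j}\cB^{j-i}\pi_se_i-\sum_{i>j}\cB^{j-i}\pi_ue_i,$$
so $\|\hat Y_j\|_\cX\leq2\eta M=1$. By induction, all the cut-off factors equal $1$ and $Y_j=\hat Y_j$ for every $j$.

It follows from \eqref{unif} that $\|f(s)\|_\cH\leq CR^{\delta_2}$, and from Lemma \ref{lmen} that $cV\leq W\leq C$, for all $s\geq s_0$. Thus $\|v(t)\|_{L^\infty}\asymp R^{2-n}=t^{a(n-2)}$, and $R^nu(R\,\cdot,t)\to U$ in distributions. This gives $\|u(t)\|_{L^\infty}\geq ct^{an}$. Since $\int U=m=\io u$, it also gives $u(t)\rightharpoonup m\delta_0$. Shifting $t_0$ to $0$ yields the required solution. In a ball centered at the origin, the whole argument can be carried out in the subspaces of radial functions.
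\end{proof}

\end{document}
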